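\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
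\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\newtheorem*{conjintro}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title[Motives of Fourier--Mukai partners]{Motives of Fourier--Mukai partners of Calabi--Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orlov conjectured that derived equivalent smooth projective varieties have isomorphic rational Chow motives. We prove this when one of the two varieties is a Calabi--Yau threefold which is an anticanonical complete intersection of base point free divisors in a weak Fano manifold, or which moves in a generically finite linear system on a rationally connected fourfold. Nothing is assumed about the other variety or about the equivalence. This covers the Calabi--Yau threefold complete intersections in products of projective spaces, and all toric hypersurfaces of the Kreuzer--Skarke list. For Calabi--Yau complete intersections of very ample divisors in a variety with trivial Chow groups, we prove the conjecture up to dimension six, and up to Tate summands in every dimension.
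\end{abstract}

\maketitle

\section{Introduction}

Given a smooth projective complex variety $X$, a \emph{Fourier--Mukai partner} of $X$ is a smooth projective variety $Y$ admitting a $\C$-linear exact equivalence
\[ D^b(X)\ \cong\ D^b(Y)\ . \]

\begin{conjintro}[Orlov \cite{Or}]
Fourier--Mukai partners have isomorphic Chow motives with rational coefficients.
\end{conjintro}

The conjecture is known for curves, for surfaces \cite{H2}, \cite{FV}, and when $\pm K_X$ is ample \cite{BO}. For results on hyper-K\"ahler varieties see \cite{MSY}, and for cohomological consequences in dimension three see \cite{ACV}.

For Calabi--Yau threefolds, the conjecture holds when the kernel has three-dimensional support \cite{Or}. Beyond this, it has been checked one pair at a time. Laterveer proved it for the Pfaffian--Grassmannian pair \cite{L1} and for several other pairs \cite{L2}, \cite{L3}. These proofs use an explicit description of \emph{both} varieties. Our main result needs a description of only one of them.

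\begin{thmintro}[=Theorem \ref{main}]
Let $X$ be a Calabi--Yau threefold satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] $X$ is a complete intersection of divisors $H_j\in|L_j|$ in a smooth projective variety $M$, where the $L_j$ are globally generated and $L_1\otimes\cdots\otimes L_r\cong\omega_M^{-1}$ is big.
\item[(ii)] $X$ is a smooth limit of the generic member of a linear system on a rationally connected fourfold, where the system has no fixed part and defines a generically finite rational map.
\end{enumerate}
Then for every Fourier--Mukai partner $Y$ of $X$ there is an isomorphism
\[ h(X)\ \cong\ h(Y)\quad\text{in }\MM_{\rm rat}\ . \]
\end{thmintro}

A \emph{smooth limit} is a smooth specialization of a birational model (Definition \ref{limit}). In both cases $X$ may be a special member of its family. The two conditions cover the main classical lists of Calabi--Yau threefolds:

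\begin{corintro}[=Corollaries \ref{cicy} and \ref{toric}]
Orlov's conjecture holds for $(X,Y)$ as soon as the Calabi--Yau threefold $X$ is an anticanonical complete intersection in a product of projective spaces, or a Batyrev hypersurface attached to any reflexive polytope of dimension four.
\end{corintro}

With a stronger hypothesis on the ambient space, the method works in all dimensions.

\begin{thmintro}[=Theorem \ref{main2}]
Let $M$ be a smooth projective variety with trivial Chow groups. Let $X\subset M$ be a smooth complete intersection of very ample divisors, of dimension $n\ge3$ and with trivial canonical bundle. For every Fourier--Mukai partner $Y$ of $X$ there are Tate motives $T,T'$ such that
\[ h(X)\oplus T\ \cong\ h(Y)\oplus T'\quad\text{in }\MM_{\rm rat}\ . \]
One has $h(X)\cong h(Y)$ if and only if $X$ and $Y$ have the same Betti numbers. This is always the case for $n\le 6$.
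\end{thmintro}

Let us describe the proofs. The Mukai vector of the kernel identifies $h(X)$ and $h(Y)$ once Tate twists are forgotten. To recover the grading, we show that certain products of its components are nilpotent. Kimura's finite-dimensionality \cite{Ki} would provide the nilpotence (it is used for surfaces in \cite{DP}), but it is unknown already for the general quintic threefold.

Instead, we deform the equivalence until $X$ becomes the generic member of its family. Voisin's spread argument \cite{V1}, \cite{V2}, which is also the main tool of \cite{L1}, describes the self-correspondences of $X$ that are defined over the function field $K$ of the parameter space. However, an arbitrary partner and its kernel are defined only over some unknown extension of $K$. We cross this gap with a theorem of Bergman and Isaacs \cite{BI}: a $\QQ$-algebra with a finite group action is nilpotent as soon as its ring of invariants is nilpotent. Finally, we specialize the resulting isomorphism back to $X$.

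We do not prove Orlov's conjecture for all Calabi--Yau threefolds. Proposition \ref{crit} reduces it to a nilpotence condition on $X$ alone, but we verify this condition only when $X$ moves in a large enough linear system. In dimension $n\ge7$, the equality of Betti numbers in Theorem \ref{main2} is left open.

\begin{conventions}
The letter $k$ denotes an algebraically closed field of characteristic zero with the cardinality of the continuum, for instance $\C$ or $\overline{\C((t))}$. Such a field is isomorphic to $\C$, so results on complex varieties apply over $k$.

We write $A^i(X)$ and $A_i(X)$ for Chow groups with $\QQ$-coefficients, and $\MM_{\rm rat}$ for the category of Chow motives, normalized by
\[ \Hom\bigl(h(X)(a),h(Y)(b)\bigr)=A^{\dim X+b-a}(X\times Y)\ . \]
Composition of correspondences is written as a product, and $a^t$ is the transpose of $a$. A \emph{Tate motive} is a finite sum of motives $\one(i)$. A smooth projective variety has \emph{trivial Chow groups} if its motive is a Tate motive.

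A \emph{Calabi--Yau variety} is a connected smooth projective variety of dimension at least $3$ with trivial canonical bundle and $H^2(X,\OO_X)=0$. In dimension $3$, the last condition is equivalent to $H^1(X,\OO_X)=0$.
\end{conventions}

\section{Preliminaries}

\subsection{Three ideals of correspondences}

\begin{notation}
Let $\TT$ (resp.\ $\FF$) be the class of morphisms of $\MM_{\rm rat}$ which factor through a Tate motive (resp.\ through a motive that is finite-dimensional in the sense of \cite{Ki}). These are two-sided ideals, stable under twists and transposition, and $\TT\subset\FF$. The cycles on $X\times Y$ lying in $\TT$ are the sums of products $\alpha\times\beta$.

For a smooth projective threefold $X$, let $\Ss\subset\End h(X)$ be the ideal of endomorphisms which factor through $h(S)$, for some possibly disconnected smooth projective surface $S$. Its transpose $\Ss^t$ consists of the endomorphisms which factor through some $h(S)(-1)$.
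\end{notation}

We use two results of \cite{Ki}. Curves and abelian varieties have finite-dimensional motive. A homologically trivial endomorphism of a finite-dimensional motive is nilpotent.

\begin{lemma}\label{ideals}
Let $X$ and $Y$ be smooth and projective over $k$.
\begin{enumerate}
\item[(i)] A cycle of dimension $d$ on $X\times Y$ factors as $h(X)\to h(Z)\to h(Y)(\dim Y-d)$, with $Z$ smooth projective of pure dimension $d$.
\item[(ii)] Cycles on $X\times Y$ of dimension $\le1$, or of codimension $\le1$, lie in $\FF$.
\item[(iii)] A homologically trivial endomorphism of a motive which has a power in $\FF$ is nilpotent.
\item[(iv)] Let $\dim X=3$. Then $\Ss\,\Ss^t\subset\FF$ and $\Ss^t\Ss\subset\FF$. Moreover, if $D\subsetneq X$ is closed and nowhere dense, every $3$-cycle supported on $D\times D$ lies in $\FF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(p,q)\colon Z\to X\times Y$ is a resolution of a subvariety, the class of that subvariety is the correspondence $q_\ast p^\ast$. Take the disjoint union over the components of the cycle.

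(ii) Cycles of dimension $\le1$ are handled by (i). Cycles of codimension $0$, and divisors pulled back from a factor, lie in $\TT$. Modulo the latter, a divisor on $X\times Y$ is a multiple of $(f\times{\rm id})^\ast P$, where $f\colon X\to\Pic^0(Y)$ is a morphism and $P$ is a Poincar\'e divisor. This is the correspondence $Pf_\ast$, which factors through a twist of $h(\Pic^0(Y))$.

(iii) Replacing the endomorphism $u$ by a power, we may write $u=ba$, where the target of $a$ is finite-dimensional. Then $aub$ is nilpotent, and $u^{2m+1}=b(aub)^ma$.

(iv) A morphism $h(S')(-1)\to h(S)$ is a $1$-cycle on $S'\times S$, and a morphism $h(S)\to h(S')(-1)$ is a divisor on $S\times S'$. So the two inclusions follow from (ii). For the last assertion, enlarge $D$ to a divisor and let $i\colon\widetilde D\to X$ be a resolution of it. The cycle has the form $i_\ast\Gamma i^\ast$, where $\Gamma$ is a divisor on $\widetilde D\times\widetilde D$, and (ii) applies again.
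\end{proof}

The next lemma is standard.

\begin{lemma}\label{tate}
Let $N,N'$ be motives.
\begin{enumerate}
\item[(i)] If $N$ and $N'$ are isomorphic modulo $\TT$, then $N\oplus T\cong N'\oplus T'$ for some Tate motives $T,T'$.
\item[(ii)] If $N\oplus T\cong N'\oplus T$ for a Tate motive $T$, then $N\cong N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f\colon N\to N'$ and $g$ be inverse to each other modulo $\TT$. Write ${\rm id}-gf=\beta\alpha$, with $\alpha\colon N\to T'$ and $T'$ a Tate motive. Then $(f,\alpha)\colon N\to N'\oplus T'$ is split injective. Its complement $T$ is zero modulo $\TT$. Hence $T$ is a summand of a Tate motive, and so is a Tate motive.

(ii) We may assume $T=\one(i)$, so that $\End T=\QQ$. Let $u$ be the given isomorphism. If its component $T\to T$ is non-zero, Gaussian elimination gives $N\cong N'$. Otherwise, the component $c\colon N'\to T$ of $u^{-1}$ is a left inverse of the component $T\to N'$ of $u$. Composing $u$ with the unipotent automorphism of $N'\oplus T$ defined by $c$, we are back in the first case.
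\end{proof}

\subsection{Fourfolds with trivial Chow group of zero-cycles}

\begin{lemma}\label{four}
Let $W$ be a connected smooth projective fourfold over $k$ with $A_0(W)=\QQ$. Then $A^3(W\times W)\subset\FF$.
\end{lemma}

\begin{proof}
By Bloch--Srinivas \cite{BS}, the diagonal is congruent modulo $\TT$ to a cycle $\Gamma$ supported on $D\times W$, where $D$ is a divisor. Let $\widetilde D$ be a resolution of $D$. Then $\Gamma$ factors through $h(\widetilde D)$, and $\Gamma^t$ factors through $h(\widetilde D)(-1)$.

A cycle $\Psi\in A^3(W\times W)$ is a morphism $h(W)\to h(W)(-1)$. Modulo $\TT$ it equals $\Gamma^t\Psi\Gamma$, which factors through a morphism $h(\widetilde D)\to h(\widetilde D)(-2)$. This is a divisor on $\widetilde D\times\widetilde D$, so Lemma \ref{ideals}(ii) applies.
\end{proof}

\begin{lemma}\label{nef}
Let $W$ be a connected smooth projective fourfold over $k$ with $-K_W$ nef. Assume that $|-K_W|$ contains a Calabi--Yau threefold $X$. Then $A_0(W)=\QQ$.
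\end{lemma}

\begin{proof}
By Cao--H\"oring \cite[Theorem 1.4]{CH}, a projective manifold with nef anticanonical bundle admits a locally trivial fibration $p\colon W\to Z$ with rationally connected fibres and $K_Z\equiv0$. Since $K_W\not\equiv0$, the fibres have positive dimension. Their anticanonical bundle is non-trivial, so $X$ meets every fibre.

Thus $X\to Z$ is surjective, and the maps $H^i(Z,\OO_Z)\to H^i(X,\OO_X)$ are injective. This gives $H^1(Z,\OO_Z)=H^2(Z,\OO_Z)=0$. In the exact sequence
\[ H^3(W,\OO_W)\to H^3(X,\OO_X)\to H^4(W,\omega_W)\to H^4(W,\OO_W)=0 \]
the two middle terms are one-dimensional, so the first arrow is zero. The injection $H^3(Z,\OO_Z)\to H^3(X,\OO_X)$ factors through this arrow, and so $H^3(Z,\OO_Z)=0$ as well.

Hence $\chi(\OO_Z)=1$. As $K_Z\equiv0$, Riemann--Roch shows that $\dim Z$ is even. So $Z$ is a point or an Enriques surface, and $A_0(Z)=\QQ$ by \cite{BKL}. All points in a fibre of $p$ are rationally equivalent. Therefore the map $A_0(Z)\to A_0(W)$, $z\mapsto p^\ast z\cdot H^{4-\dim Z}$, is surjective for $H$ ample.
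\end{proof}

\subsection{Correspondences on the generic complete intersection}

\begin{notation}\label{not}
Let $M$ be a connected smooth projective complex variety of dimension $n+r$. For $j=1,\dots,r$, let $L_j$ be a line bundle on $M$ and $V_j\subset H^0(M,L_j)$ a base point free subspace. We write
\[ \varphi_j\colon M\to\PP(V_j^\vee)\ ,\qquad \varphi=(\varphi_1,\dots,\varphi_r)\colon M\to P:=\prod_j\PP(V_j^\vee) \]
for the associated morphisms. Let $B:=V_1\times\cdots\times V_r$, with function field $K$ and generic point $(s_1,\dots,s_r)$. We define
\[ X_\eta:=\{s_1=\cdots=s_r=0\}\ \subset\ W_{j,\eta}:=\{s_i=0\text{ for all }i\ne j\}\ \subset\ M_K\ . \]
We assume that $X_\eta$ is non-empty and geometrically connected. By generic smoothness, $X_\eta$ and $W_{j,\eta}$ are smooth, of dimension $n$ and $n+1$.

Given an embedding $K\subset k$, we put $X_{\bar\eta}:=X_\eta\times_Kk$. We write $W_j$ for the connected component of $W_{j,\eta}\times_Kk$ containing $X_{\bar\eta}$.

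For an irreducible subvariety $Z\subset M\times_PM$, we put
\[ Z_\eta:=Z_K\cap(X_\eta\times M_K)\ \subset\ X_\eta\times X_\eta\ . \]
This is empty or of dimension $\dim Z-r$.
\end{notation}

Part (ii) of the next proposition is the spread argument of \cite{V1}, \cite{V2}; cf.\ \cite[Proposition 2.8]{L1}. Part (i) is a variant for linear systems which do not separate points.

\begin{proposition}\label{spread}
\begin{enumerate}
\item[(i)] The group $A^\ast(X_\eta\times X_\eta)$ is spanned by the cycles $Z_\eta$ and by the restrictions of cycles on $W_{j,\eta}\times W_{j,\eta}$, for $j=1,\dots,r$.
\item[(ii)] If every $\varphi_j$ is an embedding, it is spanned by cycles supported on the diagonal and by the restrictions of cycles on $M\times M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Consider
\[ Q:=\bigl\{(x,y,s)\in M\times M\times B\ \big|\ s_i(x)=s_i(y)=0\text{ for all }i\bigr\}\ . \]
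Its generic fibre over $B$ is $X_\eta\times X_\eta$, so $A_\ast(Q)\to A_\ast(X_\eta\times X_\eta)$ is surjective. For $J\subset\{1,\dots,r\}$, let $Q_J\subset Q$ be the closed subset where $\varphi_i(x)=\varphi_i(y)$ for all $i\in J$. We show by descending induction on $J$ that the image of $A_\ast(Q_J)$ lies in the asserted span. The case $J=\emptyset$ is the statement.

For $J=\{1,\dots,r\}$, the set $Q_J$ is a vector bundle over $M\times_PM$. So the image of $A_\ast(Q_J)$ is spanned by the $Z_\eta$.

Now let $j\notin J$. Define $Q'\supset Q$ and $Q'_J\supset Q_J$ by omitting the two equations involving $s_j$. Then $Q'_J$ is a product $Q''_J\times V_j$, and $Q\subset Q'$ is the zero locus of the section
\[ \sigma:=\bigl(s_j(x),s_j(y)\bigr) \]
of a vector bundle of rank two. Let $\sigma^!\colon A_\ast(Q'_J)\to A_{\ast-2}(Q_J)$ be the refined Gysin map \cite[Chapter 6]{Ful}.

Let $U\subset Q''_J$ be the open subset where $\varphi_j(x)\ne\varphi_j(y)$. Over $U$, the section $\sigma$ is a surjective linear function of $s_j$. Hence $Q_J\setminus Q_{J\cup\{j\}}$ is a subbundle of corank two in $U\times V_j$. Every class on this subbundle is pulled back from $U$, and so is the restriction of $\sigma^!(\alpha\times V_j)$ for some $\alpha\in A_\ast(Q''_J)$. By localization, $A_\ast(Q_J)$ is spanned by the images of $\sigma^!$ and of $A_\ast(Q_{J\cup\{j\}})$.

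The second image is covered by the induction hypothesis. As for the first, refined Gysin maps commute with proper push-forward and with restriction to the generic fibre. The generic fibre of $Q'$ is $W_{j,\eta}\times W_{j,\eta}$, on which $\sigma$ is a regular section with zero scheme $X_\eta\times X_\eta$. So the image of $\sigma^!$ yields restrictions of cycles on $W_{j,\eta}\times W_{j,\eta}$.

(ii) Here $Q$ is a subbundle of corank $2r$ in $M\times M\times B$ over the complement of the diagonal. Apply the same argument once, to the section formed by all $2r$ equations.
\end{proof}

\subsection{Extending the ground field}

Recall that a ring $\Lambda$, not necessarily unital, is \emph{nilpotent} if $\Lambda^N=0$ for some $N$.

\begin{theorem}[Bergman--Isaacs \cite{BI}; see also {\cite[Chapter 1]{Mon}}]\label{BI}
Let $G$ be a finite group acting by automorphisms on an associative ring $\Lambda$ without $|G|$-torsion. If the ring of invariants $\Lambda^G$ is nilpotent, then $\Lambda$ is nilpotent.
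\end{theorem}

\begin{proposition}\label{ascent}
Let $X$ be smooth and projective over a subfield $K\subset k$. Let $\II\subset A^\ast(X_k\times X_k)$ be a subspace closed under composition, and let $\JJ\subset\II$ be a subspace which is a two-sided ideal of $\II$. Assume that:
\begin{enumerate}
\item[(a)] $\II$ and $\JJ$ are stable under $\Aut(k/K)$;
\item[(b)] for some $m$, every product of $m$ elements of $\II$ that are defined over $K$ lies in $\JJ$.
\end{enumerate}
Then for every finite subset $\Sigma\subset\II$ there exists $N$ such that all products of $N$ elements of $\Sigma$ lie in $\JJ$.
\end{proposition}

\begin{proof}
For a field $L$ between $K$ and $k$, let $R_L$ be the image of $A^\ast(X_L\times X_L)$ in $A^\ast(X_k\times X_k)$. Choose $L$ finitely generated over $K$ with $\Sigma\subset R_L$. After enlarging $L$, we may assume it is a finite Galois extension of a purely transcendental extension $K'$ of $K$. Let $G$ be the Galois group.

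The group $G$ acts on $R_L$ by ring automorphisms. As the coefficients are rational, $R_L^G=R_{K'}$. By localization and homotopy invariance of Chow groups, $R_{K'}=R_K$. Every element of $G$ extends to an automorphism of $k$, so by (a) the group $G$ acts on the $\QQ$-algebra
\[ \Lambda:=(\II\cap R_L)/(\JJ\cap R_L)\ . \]
Averaging over $G$ shows that $\Lambda^G$ is the image of $\II\cap R_K$. It is nilpotent by (b), and Theorem \ref{BI} concludes the proof.
\end{proof}

\section{Fourier--Mukai partners}

\subsection{Set-up}

\begin{notation}\label{mukai}
Let $X$ be a Calabi--Yau variety of dimension $n$ over $k$, and $Y$ a Fourier--Mukai partner. Then $Y$ is connected of dimension $n$, with trivial canonical bundle. The equivalence and its inverse are given by kernels $E\in D^b(X\times Y)$ and $E'\in D^b(Y\times X)$ \cite[Chapters 4 and 5]{H1}. We write their Mukai vectors as
\[ v={\rm ch}(E)\sqrt{{\rm td}_{X\times Y}}=\sum_{i=-n}^nv_i\ ,\qquad w={\rm ch}(E')\sqrt{{\rm td}_{Y\times X}}=\sum_{i=-n}^nw_i\ , \]
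where $v_i$ and $w_i$ are cycle classes of codimension $n+i$. Grothendieck--Riemann--Roch gives $wv=\Delta_X$ and $vw=\Delta_Y$ modulo rational equivalence. As in \cite{Or}, \cite{H2}, \cite{FV}, we take the components of codimension $n$:
\begin{equation}\label{deg0}
\sum_iw_{-i}v_i=\Delta_X\ ,\qquad \sum_iv_iw_{-i}=\Delta_Y\ .
\end{equation}
\end{notation}

\subsection{Comparing cohomology}

The class $v$ induces an isomorphism $H^\ast(X,\QQ)\to H^\ast(Y,\QQ)$. It respects the spaces $\bigoplus_{p-q=i}H^{p,q}$. It also respects the Mukai pairing, which for trivial canonical bundle is
\[ \langle\alpha,\beta\rangle=\sqrt{-1}^{\,j}\int\alpha\cup\beta\qquad(\alpha\in H^j)\ . \]
For these facts see \cite[Section 5.2]{H1}.

\begin{lemma}\label{isCY}
In Notation \ref{mukai}, the variety $Y$ is Calabi--Yau.
\end{lemma}

\begin{proof}
When the canonical bundle is trivial, $h^{n-2,0}=h^{n,2}=h^{0,2}$. So for $X$, the space $\bigoplus_{p-q=n-2}H^{p,q}$ equals $H^{n-1,1}$ and consists of primitive classes. By the Hodge--Riemann relations, $\langle\alpha,\bar\alpha\rangle\ne0$ for every non-zero $\alpha$ in this space. The corresponding space for $Y$ then has the same property. But $\langle\beta,\bar\beta\rangle=0$ for all $\beta\in H^{n-2,0}(Y)$, for degree reasons. Hence $h^{0,2}(Y)=h^{n-2,0}(Y)=0$.
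\end{proof}

The following lemma is needed only for Theorem \ref{main2}. On the use of the signature in this context, cf.\ \cite{Ab}.

\begin{lemma}\label{betti}
In Notation \ref{mukai}, assume $n\le6$ and $h^{p,q}(X)=h^{p,q}(Y)$ for all $p\ne q$. Then all Hodge numbers of $X$ and $Y$ agree.
\end{lemma}

\begin{proof}
Put $\delta_p:=h^{p,p}(Y)-h^{p,p}(X)$. Then $\delta_0=0$, $\delta_p=\delta_{n-p}$ and $\sum_p\delta_p=0$. In particular the Euler numbers agree. The Libgober--Wood identity \cite{LW} reads
\[ \sum_p(-1)^p\binom p2\chi(\Omega^p)=\frac{n(3n-5)}{24}\,c_n+\frac1{12}\,c_1c_{n-1}\ . \]
Since $c_1=0$, it gives $\sum_p\binom p2\delta_p=0$, or equivalently $\sum_p(2p-n)^2\delta_p=0$. We obtain the following relations:
\[ \begin{array}{lll}
n=3: & \delta_1=0\ ; & \\
n=4: & 2\delta_1+\delta_2=0\ , & \delta_1=0\ ;\\
n=5: & \delta_1+\delta_2=0\ , & 9\delta_1+\delta_2=0\ ;\\
n=6: & 2\delta_1+2\delta_2+\delta_3=0\ ,\ \ & 4\delta_1+\delta_2=0\ .
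\end{array} \]
This settles $n\le5$. For $n=6$, the Mukai pairing on $H^{\rm even}(-,\mathbb R)$ is symmetric. Its signature is minus that of the intersection form on $H^6$, because the other degrees contribute hyperbolic summands. So $X$ and $Y$ have the same signature $\sum(-1)^qh^{p,q}$. This gives $-2\delta_1+2\delta_2-\delta_3=0$, and all $\delta_p$ vanish.
\end{proof}

\subsection{Deforming the equivalence}

The following is essentially known; see \cite{Mor}, which builds on \cite{To} and \cite{HMS}. We recall the argument in the form we need.

\begin{proposition}\label{deform}
Let $\XX\to\Spec\C[[t]]$ be smooth and projective, with special fibre a Calabi--Yau variety $X$. Let $Y$ be a Fourier--Mukai partner of $X$, and put $k:=\overline{\C((t))}$.
\begin{enumerate}
\item[(i)] The variety $\XX_k$ is Calabi--Yau. There is a smooth projective $\YY\to\Spec\C[[t]]$, with special fibre $Y$, such that $\YY_k$ is a Fourier--Mukai partner of $\XX_k$.
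\item[(ii)] If $h(\XX_k)\oplus T\cong h(\YY_k)\oplus T'$ for Tate motives $T,T'$, then $h(X)\oplus T\cong h(Y)\oplus T'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Hodge numbers are constant in the family, so a nowhere vanishing $n$-form on $X$ lifts. Hence $\XX_k$ is Calabi--Yau.

By Lemma \ref{isCY}, both $H^2(Y,\OO_Y)$ and $H^0(Y,\wedge^2T_Y)\cong H^0(Y,\Omega_Y^{n-2})$ vanish. The Hochschild--Kostant--Rosenberg theorem then says that contraction with the Atiyah class identifies $H^1(Y,T_Y)$ with $\Ext^2_{Y\times Y}(\OO_\Delta,\OO_\Delta)$. Convolution with $E$ is an equivalence $D^b(Y\times Y)\to D^b(X\times Y)$, linear over the second factor, which sends $\OO_\Delta$ to $E$. So we get an isomorphism (cf.\ \cite{To})
\begin{equation}\label{at}
H^1(Y,T_Y)\ \xrightarrow{\ \cong\ }\ \Ext^2(E,E)\ ,\qquad\xi\mapsto(0,\xi)\cdot\At(E)\ .
\end{equation}

Write $X_m$ for the reduction of $\XX$ modulo $t^{m+1}$. Suppose $Y$ has been lifted to $Y_m$ over $\C[t]/t^{m+1}$, and $E$ to a perfect complex $E_m$ on the fibre product of $X_m$ and $Y_m$. By the Bogomolov--Tian--Todorov theorem, $Y_m$ has a lift $Y_{m+1}$. The obstruction to lifting $E_m$ lies in $\Ext^2(E,E)$. It is the product of the Atiyah class of $E_m$ with the Kodaira--Spencer class of the thickening \cite{HT}. Changing $Y_{m+1}$ by $\xi\in H^1(Y,T_Y)$ therefore changes the obstruction by $\pm(0,\xi)\cdot\At(E)$. By \eqref{at}, there is a choice of $Y_{m+1}$ for which $E_m$ lifts.

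Since $H^2(Y,\OO_Y)=0$, an ample line bundle lifts to all $Y_m$. So the $Y_m$ come from a smooth projective $\YY$. The $E_m$ come from a perfect complex on $\XX\times_{\C[[t]]}\YY$, by the existence theorem for complexes \cite[Proposition 3.6.1]{Li}. Consider the unit and counit of the adjunction for this kernel, as morphisms of kernels. Their cones vanish on the special fibre, hence everywhere by properness. So the kernel defines an equivalence over $k$.

(ii) The isomorphism and its inverse are defined over $\C((t^{1/e}))$ for some $e$. Specialization of cycles commutes with composition of correspondences \cite[Section 20.3]{Ful}.
\end{proof}

\subsection{The nilpotence condition}

\begin{definition}
A smooth projective threefold $X$ over $k$ satisfies \emph{condition (N)} if every element of $\Ss\subset\End h(X)$ has a power in $\FF$.
\end{definition}

\begin{lemma}\label{bir}
Condition (N) is a birational invariant.
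\end{lemma}

\begin{proof}
The condition depends only on the isomorphism class of $h(X)$ modulo $\FF$. Blowing up a point or a smooth curve adds a finite-dimensional summand to $h(X)$. We conclude by weak factorization \cite{AKMW}.
\end{proof}

\begin{proposition}\label{crit}
Let $X$ be a Calabi--Yau threefold over $k$ satisfying (N). Then $h(X)\cong h(Y)$ for every Fourier--Mukai partner $Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{ideals}(ii), the cycles $v_i$ and $w_i$ lie in $\FF$ for $|i|\ge2$. So modulo $\FF$, the equalities \eqref{deg0} become
\[ \Delta_X-w_0v_0\equiv a+b\ ,\qquad \Delta_Y-v_0w_0\equiv a'+b'\ , \]
where
\[ a:=w_{-1}v_1\ ,\quad b:=w_1v_{-1}\ ,\quad a':=v_1w_{-1}\ ,\quad b':=v_{-1}w_1\ . \]
The cycles $v_1$ and $w_1$ have dimension $2$. By Lemma \ref{ideals}(i), we have $a\in\Ss$ and $b\in\Ss^t$ on $X$. Likewise $b'\in\Ss$ and $a'\in\Ss^t$ on $Y$.

Condition (N), applied to $a$ and $b^t$, shows that $a$ and $b$ are nilpotent modulo $\FF$. The same holds for $a'$ and $b'$, since
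\[ (a')^{m+1}=v_1a^mw_{-1}\ ,\qquad (b')^{m+1}=v_{-1}b^mw_1\ . \]
The products $ab$, $ba$, $a'b'$, $b'a'$ lie in $\FF$ by Lemma \ref{ideals}(iv). It follows that $\Delta_X-w_0v_0$ and $\Delta_Y-v_0w_0$ are nilpotent modulo $\FF$.

The even cohomology of a Calabi--Yau threefold is algebraic, by the Lefschetz $(1,1)$-theorem and hard Lefschetz. Choose homogeneous cycles $\alpha_i,\beta_i$ on $X$ giving dual bases of it, and put $\pi_X:=\Delta_X-\sum\alpha_i\times\beta_i$. This is a projector. The motive $t(X):=(X,\pi_X)$ has cohomology $H^3(X)$, and
\[ h(X)\cong t(X)\oplus\one\oplus\one(-1)^{b_2}\oplus\one(-2)^{b_2}\oplus\one(-3)\ . \]
The same applies to $Y$, by Lemma \ref{isCY}. The even cohomology groups of $X$ and $Y$ have the same total dimension, so $b_2(X)=b_2(Y)$.

It remains to show that $f:=\pi_Yv_0\pi_X\colon t(X)\to t(Y)$ is an isomorphism. Put $g:=\pi_Xw_0\pi_Y$. Modulo $\FF$, the projectors $\pi_X,\pi_Y$ are the diagonals. So $\pi_X-gf$ and $\pi_Y-fg$ have powers in $\FF$. They are also homologically trivial. Indeed, $H^3$ is the only odd cohomology group of $X$ and of $Y$, so $v$ and $w$ act on it through $v_0$ and $w_0$. By Lemma \ref{ideals}(iii), both differences are nilpotent. Hence $gf$ and $fg$ are invertible, and so is $f$.
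\end{proof}

\begin{proposition}\label{N}
In Notation \ref{not}, assume that $n=3$, that $\varphi$ is generically finite onto its image, and that $A_0(W_j)=\QQ$ for all $j$. Then $X_{\bar\eta}$ satisfies (N).
\end{proposition}

\begin{proof}
We write $X:=X_{\bar\eta}$ in this proof.

\smallskip
\emph{Step 1: a matrix algebra.} Choose a smooth dense open $U\subset\varphi(M)$ such that $M^\circ:=\varphi^{-1}(U)\to U$ is finite \'etale. Let $\HH$ be the $\QQ$-vector space with basis the connected components of $M^\circ\times_UM^\circ$. Fix $u\in U$. Then $\HH$ is the algebra of $\pi_1(U,u)$-invariant rational matrices with rows and columns indexed by $\varphi^{-1}(u)$. Composition and transposition of correspondences become product and transposition of matrices.

The universal complete intersection is a vector bundle over $M$, so $X^\circ:=X\cap M^\circ_k$ is a dense open subset of $X$. As the $s_j$ are pulled back from $P$, it is the full preimage of a closed subvariety $U'\subset U_k$. Put $D:=X\setminus X^\circ$. Then
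\[ X\times_PX\ \subset\ (X^\circ\times_{U'}X^\circ)\ \cup\ (D\times D)\ . \]
For $c\in\HH$, let $\theta(c)\in A^3(X\times X)$ be the closure of the restriction of $c$ to $X^\circ\times_{U'}X^\circ$. Clearly $\theta(c^t)=\theta(c)^t$.

By refined intersection, $\theta(c)\theta(c')$ is represented by a cycle on $X\times_PX$. Over $U'$ the intersection is transverse and computes the matrix product. So $\theta(c)\theta(c')-\theta(cc')$ is supported on $D\times D$, and lies in $\FF$ by Lemma \ref{ideals}(iv). Thus $\theta$ is a ring homomorphism modulo $\FF$.

\smallskip
\emph{Step 2: every class in $A^3(X_\eta\times X_\eta)$ is congruent over $k$ to some $\theta(c)$ modulo $\FF$.} We check this on the generators of Proposition \ref{spread}(i). Let $\iota\colon X\to W_j$ be the inclusion. The restriction of $\Psi\in A^3(W_j\times W_j)$ is the correspondence $\iota^\ast\Psi\iota_\ast$, which lies in $\FF$ by Lemma \ref{four}.

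Next, let $Z\subset M\times_PM$ be irreducible with $\dim Z_\eta=3$, so that $\dim Z=\dim M$. If $Z$ meets $M^\circ\times_UM^\circ$, it is the closure of a component $c$, and $Z_\eta-\theta(c)$ is supported on $D\times D$. If not, $Z_\eta$ itself is supported on $D\times D$. Lemma \ref{ideals}(iv) applies in both cases.

\smallskip
\emph{Step 3: if $\theta(c)\in\Ss+\FF$, then $\theta(c)\in\FF$.} By Lemma \ref{ideals}(iv) we have $\theta(c)\theta(c)^t\in\FF$, and so $\theta(cc^t)\in\FF$. The symmetric matrix $cc^t$ is diagonalizable over $\mathbb R$ and has the same image as $c$. The orthogonal projector onto this image is therefore $p(cc^t)$, for some rational polynomial $p$ without constant term. Hence $c=p(cc^t)\,c$, and $\theta(c)\in\FF$.

\smallskip
\emph{Step 4: conclusion.} We apply Proposition \ref{ascent} to $X_\eta$, with $\JJ:=\FF\cap\End h(X)$ and $\II:=\Ss+\JJ$. An automorphism of $k$ transforms surfaces into surfaces and preserves finite-dimensionality, so (a) holds. By Steps 2 and 3, (b) holds with $m=1$. So every element of $\Ss$ has a power in $\FF$.
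\end{proof}

\subsection{Comparing Chow motives: threefolds}

\begin{definition}\label{limit}
In Notation \ref{not}, a complex variety $X$ is a \emph{smooth limit} of $X_\eta$ if there exist a smooth projective $\XX\to\Spec\C[[t]]$ with special fibre $X$, and a $\C$-embedding $K\subset k:=\overline{\C((t))}$, such that $\XX_k$ is birational to $X_{\bar\eta}$.

For a linear system without fixed part on a variety $W$, we use this notion with $r=1$, taking for $M$ a smooth projective model of $W$ on which the system has become base point free.
\end{definition}

\begin{remark}\label{arc}
Suppose there is a smooth projective family over a dense open $B^\circ\subset B$ whose generic fibre is birational to $X_\eta$. Then the fibre over any closed point $b\in B^\circ$ is a smooth limit of $X_\eta$. Indeed, choose power series with the coordinates of $b$ as constant terms, and algebraically independent over $\C$. They define a morphism $\Spec\C[[t]]\to B^\circ$ sending the closed point to $b$ and the generic point to the generic point.
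\end{remark}

\begin{theorem}\label{main}
Let $X$ be a complex Calabi--Yau threefold satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] $X$ is a complete intersection of divisors $H_j\in|L_j|$ in a smooth projective variety $M$, where the $L_j$ are globally generated and $L_1\otimes\cdots\otimes L_r\cong\omega_M^{-1}$ is big.
\item[(ii)] $X$ is a smooth limit of the generic member of a linear system on a rationally connected fourfold, where the system has no fixed part and defines a generically finite rational map.
\end{enumerate}
Then for every Fourier--Mukai partner $Y$ of $X$ there is an isomorphism
\[ h(X)\ \cong\ h(Y)\quad\text{in }\MM_{\rm rat}\ . \]
\end{theorem}

\begin{proof}
We first check that in both cases $X$ is a smooth limit of some $X_\eta$ to which Proposition \ref{N} applies.

In case (ii) we have $r=1$, and $X_\eta$ is geometrically connected by Bertini's theorem. The fourfold $W_1=M_k$ is rationally connected, so $A_0(W_1)=\QQ$.

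In case (i), take $V_j:=H^0(M,L_j)$. The morphism $\varphi$ is generically finite because $\varphi^\ast\OO(1,\dots,1)$ is big. The universal complete intersection is smooth, with connected fibres, over a neighbourhood of the point defining $X$. Remark \ref{arc} provides a family $\XX$ with special fibre $X$ and with $\XX_k=X_{\bar\eta}$. This is a Calabi--Yau threefold by Proposition \ref{deform}(i). By adjunction, $\omega_{W_j}^{-1}=L_j|_{W_j}$ is nef, and $X_{\bar\eta}\in|-K_{W_j}|$. Lemma \ref{nef} gives $A_0(W_j)=\QQ$.

In both cases, Proposition \ref{N} and Lemma \ref{bir} now show that $\XX_k$ satisfies (N). Let $\YY$ be the deformation of $Y$ given by Proposition \ref{deform}(i). Proposition \ref{crit} gives $h(\XX_k)\cong h(\YY_k)$, and Proposition \ref{deform}(ii) gives $h(X)\cong h(Y)$.
\end{proof}

\begin{remark}
The isomorphism is in general not given by $v_0$ on the whole motive. Ma, Tu and Yang \cite{MTY} have constructed an equivalence between Calabi--Yau threefolds for which $v_0$ is not invertible, even after twisting the kernel by line bundles. This is why the Tate summands are treated separately in Proposition \ref{crit}.
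\end{remark}

\subsection{Comparing Chow motives: higher dimension}

\begin{theorem}\label{main2}
Let $M$ be a smooth projective complex variety with trivial Chow groups. Let $X\subset M$ be a smooth complete intersection of very ample divisors, of dimension $n\ge3$ and with trivial canonical bundle. For every Fourier--Mukai partner $Y$ of $X$ there are Tate motives $T,T'$ such that
\begin{equation}\label{stable}
h(X)\oplus T\ \cong\ h(Y)\oplus T'\quad\text{in }\MM_{\rm rat}\ .
\end{equation}
One has $h(X)\cong h(Y)$ if and only if $X$ and $Y$ have the same Betti numbers. This is always the case for $n\le6$.
\end{theorem}

\begin{proof}
By the Lefschetz hyperplane theorem, $X$ is Calabi--Yau. We use Notation \ref{not} with complete linear systems. Remark \ref{arc} gives a family $\XX$ with special fibre $X$ and $\XX_k=X_{\bar\eta}$. Let $\YY$ be as in Proposition \ref{deform}, and let $v,w$ be the Mukai vectors of the equivalence between $\XX_k$ and $\YY_k$.

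Correspondences act on Hodge cohomology. A correspondence of codimension $n+i$ between $n$-dimensional varieties maps $H^0(\Omega^n)$ to $H^i(\Omega^{n+i})$, which is zero for $i\ne0$. So
\[ \II:=\bigl\{\Gamma\in A^\ast(\XX_k\times\XX_k)\ \big|\ \Gamma_\ast H^0(\XX_k,\Omega^n)=0\bigr\} \]
is a two-sided ideal. It contains $\JJ:=\TT\cap A^\ast(\XX_k\times\XX_k)$. The action on Hodge cohomology is defined algebraically, so both ideals are stable under $\Aut(k/K)$.

All cycles on $M\times M$ lie in $\TT$. By Proposition \ref{spread}(ii), a correspondence defined over $K$ is therefore congruent modulo $\TT$ to $\Delta_\ast(\gamma)$, for some $\gamma\in A^\ast(X_\eta)$. It lies in $\II$ exactly when $\gamma$ has no component of codimension $0$. Since $\Delta_\ast(\gamma)\,\Delta_\ast(\gamma')=\Delta_\ast(\gamma\cdot\gamma')$, hypothesis (b) of Proposition \ref{ascent} holds with $m=n+1$.

For $i\ne0$, the cycle $v_i$ kills $H^0(\XX_k,\Omega^n)$. So the finite set
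\[ \Sigma:=\{\,w_jv_i\ \mid\ -n\le i,j\le n,\ \ i\ne0\,\} \]
is contained in $\II$. By Proposition \ref{ascent}, there exists $N$ such that all products of $N$ elements of $\Sigma$ lie in $\TT$.

By \eqref{deg0}, $(\Delta-w_0v_0)^N$ is a sum of such products. Likewise, $(\Delta-v_0w_0)^{N+1}$ is a sum of terms
\[ v_{i_0}\,(w_{-i_0}v_{i_1})\cdots(w_{-i_{N-1}}v_{i_N})\,w_{-i_N}\qquad(i_0,\dots,i_N\ne0)\ . \]
So both powers lie in $\TT$. Hence $w_0v_0$ and $v_0w_0$ are invertible modulo $\TT$, and $v_0\colon h(\XX_k)\to h(\YY_k)$ is an isomorphism modulo $\TT$. Lemma \ref{tate}(i) and Proposition \ref{deform}(ii) now give \eqref{stable}.

If $X$ and $Y$ have the same Betti numbers, then so do $T$ and $T'$. Then $T\cong T'$, and $h(X)\cong h(Y)$ by Lemma \ref{tate}(ii). The converse is clear. Finally, \eqref{stable} gives $h^{p,q}(X)=h^{p,q}(Y)$ for $p\ne q$, so the last assertion follows from Lemma \ref{betti}.
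\end{proof}

\section{Applications}

We say that \emph{Orlov's conjecture holds for $X$} if $h(X)\cong h(Y)$ for every Fourier--Mukai partner $Y$. It then also holds for each partner of $X$.

\subsection{Complete intersection threefolds}

\begin{corollary}\label{cicy}
Orlov's conjecture holds for every Calabi--Yau threefold which is a complete intersection $H_1\cap\cdots\cap H_r\subset M$ with $\sum H_j\sim-K_M$, in each of the following cases:
\begin{enumerate}
\item[(i)] $M$ is a product of projective spaces, or any rational homogeneous variety;
\item[(ii)] $M$ is a smooth projective toric variety and the $H_j$ are nef;
\item[(iii)] $M$ is a Fano fourfold and $|-K_M|$ is base point free.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $-K_M$ is big. Effective divisors on a homogeneous variety, and nef divisors on a smooth projective toric variety, define globally generated line bundles. So Theorem \ref{main}(i) applies.
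\end{proof}

\subsection{Toric hypersurfaces}

Let $\Pi$ be a reflexive polytope of dimension four; there are $473\,800\,776$ of these \cite{KS}. Let $W$ be a maximal projective crepant partial resolution of the associated toric variety. Batyrev \cite{Ba} has shown that the anticanonical hypersurfaces of $W$ which are transverse to all torus orbits are smooth Calabi--Yau threefolds.

\begin{corollary}\label{toric}
Orlov's conjecture holds for all these Calabi--Yau threefolds.
\end{corollary}

\begin{proof}
The fourfold $W$ is rational. Its anticanonical system is base point free, and is spanned by the monomials given by the lattice points of $\Pi$. As $\Pi$ has dimension four, the associated map is generically finite. The transverse hypersurfaces form a smooth projective family over a dense open subset of $H^0(W,-K_W)$. So Remark \ref{arc} and Theorem \ref{main}(ii) apply.
\end{proof}

\subsection{Reye congruences}

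A Reye congruence threefold is a general linear section of codimension five of $\Sym^2\PP^4\subset\PP^{14}$. It is a Calabi--Yau threefold, derived equivalent to a double quintic symmetroid \cite{HoT}.

\begin{corollary}
Orlov's conjecture holds for Reye congruence threefolds. In particular, a Reye congruence threefold and its dual double quintic symmetroid have isomorphic Chow motives.
\end{corollary}

\begin{proof}
The threefold is a smooth hyperplane section of a general linear section $W$ of codimension four. The fourfold $W$ is a quotient of a smooth complete intersection of four divisors of bidegree $(1,1)$ in $\PP^4\times\PP^4$. The latter is Fano, so $W$ is rationally connected. Now apply Remark \ref{arc} and Theorem \ref{main}(ii).
\end{proof}

\subsection{Linear sections of Grassmannians}

\begin{corollary}\label{gr}
Orlov's conjecture holds for every smooth complete intersection of $\Gr(2,m)$ with $m$ Pl\"ucker hyperplanes, where $7\le m\le10$.
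\end{corollary}

\begin{proof}
Such a variety has trivial canonical bundle and dimension $m-4$, so Theorem \ref{main2} applies.
\end{proof}

\begin{remark}
For $m=7$, the dual Pfaffian threefold is a Fourier--Mukai partner \cite{BC}. Corollary \ref{gr} thus contains \cite[Corollary 4.1]{L1}. The proof given here uses nothing about the Pfaffian side except the existence of the equivalence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, Torification and factorization of birational maps, J. Amer. Math. Soc. 15 (2002).

\bibitem{Ab} R. Abuaf, Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers, arXiv:2609.08917.

\bibitem{ACV} J. Achter, S. Casalaina-Martin and Ch. Vial, Derived equivalent threefolds, algebraic representatives, and the coniveau filtration, arXiv:1704.01902.

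\bibitem{Ba} V. Batyrev, Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties, J. Algebraic Geom. 3 (1994).

\bibitem{BI} G. Bergman and I. Isaacs, Rings with fixed-point-free group actions, Proc. London Math. Soc. (3) 27 (1973), 69--87.

\bibitem{BKL} S. Bloch, A. Kas and D. Lieberman, Zero cycles on surfaces with $p_g=0$, Compositio Math. 33 (1976).

\bibitem{BS} S. Bloch and V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983).

\bibitem{BO} A. Bondal and D. Orlov, Reconstruction of a variety from the derived category and groups of autoequivalences, Compositio Math. 125 (2001).

\bibitem{BC} L. Borisov and A. C\u{a}ld\u{a}raru, The Pfaffian--Grassmannian derived equivalence, J. Algebraic Geom. 18 (2009).

\bibitem{CH} J. Cao and A. H\"oring, A decomposition theorem for projective manifolds with nef anticanonical bundle, J. Algebraic Geom. 28 (2019), arXiv:1706.08814.

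\bibitem{DP} A. Del Padrone and C. Pedrini, Derived categories of coherent sheaves and motives of K3 surfaces, arXiv:1105.4568.

\bibitem{FV} L. Fu and Ch. Vial, A motivic global Torelli theorem for isogenous K3 surfaces, arXiv:1907.10868.

\bibitem{Ful} W. Fulton, Intersection theory, second edition, Springer, 1998.

\bibitem{HoT} S. Hosono and H. Takagi, Double quintic symmetroids, Reye congruences, and their derived equivalence, J. Differential Geom. 104 (2016).

\bibitem{H1} D. Huybrechts, Fourier--Mukai transforms in algebraic geometry, Oxford University Press, 2006.

\bibitem{H2} D. Huybrechts, Motives of derived equivalent K3 surfaces, Abh. Math. Semin. Univ. Hambg. 88 (2018).

\bibitem{HMS} D. Huybrechts, E. Macr\`{\i} and P. Stellari, Derived equivalences of K3 surfaces and orientation, Duke Math. J. 149 (2009).

\bibitem{HT} D. Huybrechts and R. Thomas, Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes, Math. Ann. 346 (2010), arXiv:0805.3527.

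\bibitem{Ki} S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005).

\bibitem{KS} M. Kreuzer and H. Skarke, Complete classification of reflexive polyhedra in four dimensions, Adv. Theor. Math. Phys. 4 (2000).

\bibitem{L1} R. Laterveer, Motives and the Pfaffian--Grassmannian equivalence, arXiv preprint, May 2021.

\bibitem{L2} R. Laterveer, On the motive of Kapustka--Rampazzo's Calabi--Yau threefolds, arXiv:1808.08338.

\bibitem{L3} R. Laterveer, On the motive of intersections of two Grassmannians in $\PP^9$, arXiv:1808.08339.

\bibitem{LW} A. Libgober and J. Wood, Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types, J. Differential Geom. 32 (1990).

\bibitem{Li} M. Lieblich, Moduli of complexes on a proper morphism, J. Algebraic Geom. 15 (2006).

\bibitem{MTY} S. Ma, Y. Tu and S. Yang, On a conjecture of Orlov, arXiv:2612.33890.

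\bibitem{MSY} D. Maulik, J. Shen and Q. Yin, On the Orlov conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles, arXiv:2601.20289.

\bibitem{Mon} S. Montgomery, Fixed rings of finite automorphism groups of associative rings, Lecture Notes in Math. 818, Springer, 1980.

\bibitem{Mor} H. Morimura, Algebraic deformations and Fourier--Mukai transforms for Calabi--Yau manifolds, arXiv:2203.04901.

\bibitem{Or} D. Orlov, Derived categories of coherent sheaves and motives, Russian Math. Surveys 60 (2005).

\bibitem{To} Y. Toda, Deformations and Fourier--Mukai transforms, J. Differential Geom. 81 (2009).

\bibitem{V1} C. Voisin, The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{V2} C. Voisin, The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, II, J. Math. Sci. Univ. Tokyo 22 (2015).

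\end{thebibliography}

\end{document}
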